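\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\newcommand{\crank}{\mathsf{cr}}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\Lad}{\mathrm{L}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\title{A polynomial bound for unavoidable butterfly minors\\ in digraphs of large cycle rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

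\begin{abstract}
Hatzel, Kwon, Lee, and Wiederrecht proved that every digraph of cycle rank at least $f(k)$ contains a directed ladder, a directed cycle chain, or a directed tree chain of order $k$ as a butterfly minor. The best known bound on $f$ was doubly exponential. We prove a polynomial bound, and we do so without the directed grid theorem, which answers a question of theirs. We also show that $f(k)=\Omega(k^2\log k)$, and that $k^2\log k$ is the correct order for digraphs of bounded directed treewidth.
\end{abstract}

\section{Introduction}

The \textsl{cycle rank} of a digraph is the number of rounds needed to destroy all directed cycles, when each round deletes one vertex from every strongly connected component. Eggan~\cite{Eggan} introduced it in 1963, and it is the directed counterpart of treedepth. Large treedepth is always witnessed by a long path. For cycle rank, Hatzel, Kwon, Lee, and Wiederrecht~\cite{HKLW} showed that three families of witnesses are necessary and sufficient: the \textsl{ladders} $\Lad_k$, the \textsl{cycle chains} $\CC_k$, and the \textsl{tree chains} $\TC_k$.

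Let $f(k)$ be the least integer such that every digraph of cycle rank at least $f(k)$ has one of $\Lad_k$, $\CC_k$, $\TC_k$ as a butterfly minor. The bound in~\cite{HKLW} is
\[f(k)\le 2^{2^{\OO(k)}}\cdot f_{\dtw}(k-1),\]
where $f_{\dtw}$ is the function in the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK}. Hatzel, Kreutzer, Milani, and Muzi~\cite{HKMM} bounded $f_{\dtw}$ by a tower of height $22$. A recent preprint of Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS} gives $f_{\dtw}(k)=\OO(k^{20\,031\,568})$. Even with this, the bound on $f$ is doubly exponential. It is asked in~\cite{HKLW} whether the directed grid theorem can be avoided. We avoid it and obtain a polynomial bound.

\begin{theorem}\label{thm:main}
We have $f(k)=\OO(k^{3258}\log k)$.
\end{theorem}

Theorem~\ref{thm:main} combines two results. The first replaces the doubly exponential factor above by one of optimal order.

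\begin{theorem}\label{thm:bounded}
Let $k$ be a positive integer. Every digraph $G$ of cycle rank at least
\[(\dtw(G)+1)\cdot k^2(2\log k+8)\]
has $\Lad_k$, $\CC_k$, or $\TC_k$ as a butterfly minor.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are outerplanar digraphs of cycle rank $(\frac1{16}-o(1))k^2\log k$ or more that have none of $\Lad_k$, $\CC_k$, $\TC_k$ as a butterfly minor.
\end{theorem}

Outerplanar digraphs have directed treewidth at most $2$. Hence, for every fixed $w\ge2$, the threshold among digraphs of directed treewidth at most $w$ is $\Theta(k^2\log k)$. For treedepth, polynomial bounds in terms of treewidth and excluded trees were obtained by Kawarabayashi and Rossman~\cite{KR} and by Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP}.

The second result takes the place of the directed grid theorem. A \emph{garland of length $m$} is a sequence $Z_1,\dots,Z_m$ of strongly connected subdigraphs such that $Z_i$ and $Z_j$ have a common vertex if and only if $|i-j|\le 1$. A garland of length $4k^2+2k+1$ forces $\Lad_k$ or $\CC_k$ (Lemma~\ref{lem:garland}).

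\begin{theorem}\label{thm:garland}
Every digraph with no garland of length $m$ has directed treewidth $\OO(m^{1628})$.
\end{theorem}

Garlands are weaker than cylindrical grids, but they contain many disjoint cycles. We therefore also get a short proof of a polynomial bound in Younger's conjecture. The conjecture was proved by Reed, Robertson, Seymour, and Thomas~\cite{RRST}. The first polynomial bound, of degree $20\,031\,569$, is in~\cite{CILNS}.

\begin{corollary}\label{cor:younger}
Every digraph without $k$ disjoint directed cycles has a feedback vertex set of size $\OO(k^{1629})$.
\end{corollary}

We do not determine the order of $f$ on all digraphs, and the exponents are not optimized. The remaining gap is discussed in Section~\ref{sec:conclusion}.

\medskip
We now outline the proofs. As in~\cite{HKLW}, large cycle rank and small directed treewidth give a deep binary tree of nested strongly connected subdigraphs. We descend this tree while keeping one path that leads in and one that leads out. If the two paths meet $k$ times, they form a cycle chain. If they stay apart and are often joined in both directions, they form a ladder. Otherwise, every $\OO(\log k)$ levels of the tree yield one level of a tree chain. The two paths are a simplified form of the mixed chains of~\cite{HKLW}. The saving comes from building the tree chain in a single descent.

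For Theorem~\ref{thm:garland}, we try to join some disjoint paths to each other by disjoint connections. If this fails, two linkages intersect densely, and we extract a path of well-linked sets~\cite{CC,HKMM}. We then find a linkage from its end back to its start, and close up disjoint cycles. This division into stages follows~\cite{KK,HKMM,CILNS}, and several tools are borrowed.
\begin{itemize}
\item The dichotomy between sparse and dense intersections is from~\cite{RW,MPRS}, minimal linkages are used as in~\cite{KK}, and slicing is used as in~\cite{CT}.
\item Routing through a sequence of auxiliary digraphs is from~\cite{HKMM}, and closing cycles with a monotone subsequence is from~\cite{RRST}.
\item From~\cite{CILNS} we take the ideas of making several linkages shortest for one length function, of using distances as a clock (see also~\cite{BK}), and of applying Babai's averaging argument~\cite{Babai} to the permutations that can be routed.
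\end{itemize}
Our proof is short because a garland is much easier to find than a grid. No result of~\cite{CILNS} is used.

\medskip
The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and the facts we quote. Section~\ref{sec:links} introduces links, and Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}. Sections~\ref{sec:strips} and~\ref{sec:webs} find garlands in two intermediate structures. Section~\ref{sec:main} proves Theorems~\ref{thm:garland} and~\ref{thm:main} and Corollary~\ref{cor:younger}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and loopless. Paths and cycles are directed, \emph{disjoint} means vertex-disjoint, and logarithms have base $2$. We write $[n]=\{1,\dots,n\}$. A digraph is \emph{strong} if it is non-empty and strongly connected. An \emph{$(A,B)$-path} starts in $A$, ends in $B$, and has no inner vertex in $A\cup B$. For vertices $x,y$ on a path $P$, the subpath from $x$ to $y$ is $xPy$. A \emph{linkage} is a set of disjoint paths, and its \emph{order} is their number.

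\subsection{Butterfly minors}

A \emph{model} of $H$ in $G$ assigns to each vertex $x$ of $H$ an in-arborescence $I_x$ and an out-arborescence $O_x$ in $G$ that have the same root and share no other vertex. The \emph{branch sets} $I_x\cup O_x$ must be disjoint. To each edge $(x,y)$ of $H$ the model assigns an edge of $G$ from $O_x$ to $I_y$. A path whose inner vertices are used nowhere else serves equally well. The digraph $H$ is a butterfly minor of $G$ if and only if it has a model in $G$~\cite{AKKW}. We then say that $G$ \emph{contains} $H$.

The ladder $\Lad_k$ consists of disjoint paths $p_1\cdots p_k$ and $q_1\cdots q_k$, and both edges between $p_i$ and $q_{k+1-i}$ for each $i$. The cycle chain $\CC_k$ is the $k$-vertex path with every edge present in both directions. The tree chain $\TC_0$ is one vertex, which is both its \emph{source} and its \emph{sink}. For $h\ge1$, the tree chain $\TC_h$ consists of two copies of $\TC_{h-1}$ and an edge from the sink of each copy to the source of the other. Its source is that of the first copy, and its sink is that of the second. We write $\TC_h^-$ for $\TC_h$ without the edge from its sink to its source.

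Given a model of $H$, each cycle of $H$ lifts to a cycle of $G$ that passes through the corresponding roots and stays in the corresponding branch sets. Distinct cycles have distinct lifts, and two lifts meet if and only if the cycles do. In particular, a digraph containing $\CC_{m+1}$ has a garland of $m$ cycles.

The next lemma is a form of the lacing argument used in~\cite{HKLW}.

\begin{lemma}\label{lem:lace}
Let $\PP$ be a linkage and $R$ a path. Suppose that among the paths in $R\cup\bigcup\PP$ with the same ends, $R$ has the fewest edges outside $\bigcup\PP$. If $P\in\PP$ and $P\cap R$ has $r$ weak components, then $P\cup R$ contains $\CC_r$.
\end{lemma}
\begin{proof}
If two components occurred in the same order on $P$ and $R$, we could replace the part of $R$ between them by a part of $P$ and save an edge. So the components occur in opposite orders. They are the branch sets of a model, and the subpaths of $P$ and $R$ between consecutive components represent the edges.
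\end{proof}

\subsection{Cycle rank and directed treewidth}

The cycle rank $\crank(G)$ is $0$ if $G$ is acyclic, and $1+\min_v\crank(G-v)$ if $G$ is strong and has an edge. In general, it is the maximum over the strong components. It is monotone under subdigraphs, and $\crank(G)\le|S|+\crank(G-S)$ for every $S\subseteq V(G)$.

For the definition of the directed treewidth $\dtw(G)$, see~\cite{JRST}. Our upper bounds on $f$ use only two elementary facts about it. The first is the easy direction of the duality with havens.

\begin{lemma}[{\cite[(3.1)]{JRST}}]\label{lem:haven}
For every family of pairwise intersecting strong subdigraphs of $G$, some set of at most $\dtw(G)+1$ vertices meets every member.
\end{lemma}

A vertex set $X$ is \emph{linked} if for all disjoint $A,B\subseteq X$ with $|A|=|B|$ there is a linkage of order $|A|$ from $A$ to $B$.

\begin{lemma}[{\cite[Section 4]{KK}}, \cite{CLMS}]\label{lem:linked}
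There is a constant $c_0$ such that every digraph of directed treewidth at least $c_0h^2$ has a path containing a linked set of $h$ vertices.
\end{lemma}

\section{Links and garlands}\label{sec:links}

A \emph{rooted digraph} $(F,u,v)$ is a strong digraph $F$ with two vertices $u,v$, possibly equal. Let $H$ be a strong subdigraph of $F$. A \emph{link} from $(F,u,v)$ to $(H,u',v')$ is a pair $(P,Q)$ of paths in $F$ such that
\begin{itemize}
\item $P$ runs from $u$ to $u'$ and meets $H$ only in $u'$, and
\item $Q$ runs from $v'$ to $v$ and meets $H$ only in $v'$.
\end{itemize}
When $u'$ and $v'$ do not matter, we speak of a link to $H$. Such a link always exists. The link is \emph{pinched} if $P$ and $Q$ have a common vertex outside $H$. It is \emph{braced} if $u$ and $v$ lie in one strong component of $F-V(H)$.

Consecutive links through $F_0\supseteq F_1\supseteq\cdots$ can be composed by concatenating their paths. The result is a link, and it is pinched if one of the factors is. We call $V(F_{i-1})\setminus V(F_i)$ the \emph{$i$-th layer}. The first path of the composition visits the layers in increasing order, and the second in decreasing order. A link is \emph{$r$-braced} if it is a composition of links, at least $r$ of which are braced.

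\begin{lemma}\label{lem:links}
Let $k$ be a positive integer.
\begin{enumerate}[(1)]
\item A digraph with $k$ consecutive pinched links contains $\CC_k$.
\item In a digraph that does not contain $\Lad_k$, every $(2k+1)$-braced link is pinched.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(P,Q)$ be the composition, and let $z_i$ be a common vertex of $P$ and $Q$ in layer $i$. Shorten both paths so that they run between $z_1$ and $z_k$. Let $R$ be a path from $z_k$ to $z_1$ in $P\cup Q$ with the fewest edges outside $P$.

For $i<k$, exactly one edge of $P\cup Q$ leads from a layer above $i$ to a layer at most $i$. It is the edge on which $Q$ enters layer $i$. After this edge, $R$ follows $Q$ until it meets $P$, which happens at $z_i$ at the latest. So $R$ meets $P$ in the layers $k,k-1,\dots,1$, in this order. The layer never decreases along $P$, so $P\cap R$ has at least $k$ components. Now apply Lemma~\ref{lem:lace}.

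(2) Let $(P,Q)$, a link to $(H,u',v')$, be the composition of all factors before the $(2k+1)$-th braced one. A common vertex of $P$ and $Q$ lies outside $H$ or equals $u'$. In both cases it lies outside the target of the next factor, and we are done.

So suppose that $P$ and $Q$ are disjoint. Each of the first $2k$ braced factors gives a strong subdigraph that lies in its layer and meets both paths. Take a $(Q,P)$-path in the $(2i-1)$-th of these subdigraphs and a $(P,Q)$-path in the $2i$-th. On each of $P$ and $Q$, the end of one of these two paths precedes the start of the other. The subpaths between these points are the branch sets of a model of $\Lad_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:garland}
A digraph with a garland of length $4k^2+2k+1$ contains $\Lad_k$ or $\CC_k$.
\end{lemma}
\begin{proof}
For $0\le i\le k(2k+1)$, let $F_i=\bigcup_{j\ge 2i+1}Z_j$. Choose $u_0,v_0\in V(Z_1)$, and then successively links from $(F_{i-1},u_{i-1},v_{i-1})$ to $(F_i,u_i,v_i)$.

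Suppose that $u_{i-1},v_{i-1}\in V(Z_{2i-1})$. Then the $i$-th link is braced, as $Z_{2i-1}$ is disjoint from $F_i$. Each of $u_i,v_i$ is a vertex of $F_i$ incident with an edge of $Z_{2i-1}\cup Z_{2i}$, so it lies in $Z_{2i+1}$. By induction, all the links are braced. Compose them in $k$ groups of $2k+1$ and apply Lemma~\ref{lem:links}.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $(F,u,v)$ be a rooted digraph and $H$ a strong subdigraph of $F$. If some path $R$ from $u$ to $v$ avoids $H$, then there is a pinched or a braced link to $H$.
\end{lemma}
\begin{proof}
If $v$ reaches $u$ in $F-V(H)$, then every link to $H$ is braced. Otherwise, consider in $F-V(H)$ the set $V^+$ of vertices reachable from $v$ and the set $V^-$ of vertices that reach $u$. These sets are disjoint. Let $x$ be the last vertex of $R$ in $V^-$, and $y$ the first in $V^+$. Then $x$ precedes $y$.

Let $P$ be $uRy$ followed by a $(y,H)$-path, and let $Q$ be an $(H,x)$-path followed by $xRv$. Outside $H$, the added paths lie in $V^+$ and $V^-$, respectively. So $P$ and $Q$ are paths, and both contain $x$.
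\end{proof}

\section{Digraphs of bounded directed treewidth}\label{sec:bounded}

A \emph{nest} of depth $D$ is a family of strong subdigraphs indexed by the nodes of a complete binary tree with levels $0,\dots,D$, such that the two children of each member are disjoint subdigraphs of it. The next lemma is essentially the argument of~\cite[Theorem 7.2]{HKLW}.

\begin{lemma}\label{lem:nest}
If a subdigraph $F$ of $G$ has no nest of depth $D+1$, then $\crank(F)\le(\dtw(G)+1)D$.
\end{lemma}
\begin{proof}
If $D=0$, then $F$ is acyclic. Let $D\ge1$. We may assume that $F$ is strong. Then the roots of the nests of depth $D$ in $F$ pairwise intersect. By Lemma~\ref{lem:haven}, we can destroy all these nests by deleting $\dtw(G)+1$ vertices. Now use induction.
\end{proof}

The following lemma supplies the back edges of a tree chain.

\begin{lemma}\label{lem:loop}
Let $(F,u,v)$ be a rooted digraph with no garland of length $m$, and let $H_1,\dots,H_{m+1}$ be disjoint strong subdigraphs of $F$. Then for some $j$ there is a link $(P,Q)$ to $H_j$ such that either it is pinched or $F-V(H_j)$ has a path from $Q$ to $P$.
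\end{lemma}
\begin{proof}
By Lemma~\ref{lem:avoid}, we may assume that every path from $u$ to $v$ meets every $H_j$. Fix such a path $R$, and number the $H_j$ in the order in which $R$ first meets them. If $j<l$, then the last vertex of $R$ in $H_j\cup H_l$ lies in $H_l$, since otherwise we could reroute inside $H_j$ and avoid $H_l$.

Let $i<j<l$. In $F-V(H_j)$, the vertex $u$ reaches $H_i$, and $H_l$ reaches $v$. Hence every path from $H_i$ to $H_l$ meets $H_j$. Let $P$ be the part of $R$ up to its first vertex in $H_j$, and $Q$ the part from its last vertex in $H_j$. Then $P$ meets $H_i$ and $Q$ meets $H_l$. If some path from $H_l$ to $H_i$ avoids $H_j$, then $(P,Q)$ is the required link.

So we may assume that for all $i<j<l$, every path between $H_i$ and $H_l$, in either direction, meets $H_j$. For $i\in[m]$, let $Z_i$ be the union of $H_i$, $H_{i+1}$, an $(H_i,H_{i+1})$-path, and an $(H_{i+1},H_i)$-path. These two paths meet no other $H_j$. Suppose that a path of $Z_i$ meets a path of $Z_j$, where $j\ge i+2$. Switching between them gives two walks whose inner vertices avoid all the $H_l$. One of these walks joins two subdigraphs whose indices differ by at least $2$, which is impossible. So $Z_1,\dots,Z_m$ is a garland, a contradiction.
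\end{proof}

A model of $\TC_h$ or $\TC_h^-$ in $(F,u,v)$ is \emph{rooted} if $u$ lies in the in-arborescence of the source and $v$ lies in the out-arborescence of the sink. Suppose that a link $(P,Q)$ from $(F,u,v)$ to $(H,u',v')$ is not pinched. Then every rooted model in $(H,u',v')$ extends to one in $(F,u,v)$, by adding $P$ and $Q$ to these two arborescences.

\begin{lemma}\label{lem:descent}
Let $(F,u,v)$ be a rooted digraph with no garland of length $m$, and let $\lambda=\lceil\log(m+1)\rceil$. For integers $h,r\ge0$, let $(T,D)$ be one of
\[\bigl(\TC_h,\ r+h(\lambda+1)\bigr)\qquad\text{and, if $h\ge1$,}\qquad\bigl(\TC_h^-,\ r+h(\lambda+1)-\lambda\bigr).\]
If $F$ is the root of a nest of depth $D$, then $(F,u,v)$ has a rooted model of $T$, or a link to a member of the nest that is pinched or $r$-braced.
\end{lemma}
\begin{proof}
We use induction on $h+r$, and treat $\TC_h^-$ before $\TC_h$. If $r=0$, take the trivial link to $F$. If $h=0$, a path from $u$ to $v$ is a rooted model. So let $h,r\ge1$.

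\medskip
\textbf{Case 1.} $T=\TC_h^-$.

Suppose that some path from $u$ to $v$ avoids a child of $F$. By Lemma~\ref{lem:avoid}, we may assume that there is a link to this child that is braced and not pinched. Apply induction to the child with $r-1$. Then either extend the model or compose the links.

So suppose that every path from $u$ to $v$ meets both children, and fix such a path $R$. Its first and last vertices in the children lie in different children, as otherwise we could reroute and avoid one. Call these children $A$ and $B$, respectively. Then $R$ has three subpaths
\[R_0\text{ from $u$ to }u_1\in V(A),\qquad R_1\text{ from }v_1\in V(A)\text{ to }u_2\in V(B),\qquad R_2\text{ from }v_2\in V(B)\text{ to }v\]
that meet $A\cup B$ only in the named vertices and are disjoint outside $A\cup B$. Together with a path in $B$ they give a link to $(A,u_1,v_1)$. Together with a path in $A$ they give a link to $(B,u_2,v_2)$. Apply induction with $\TC_{h-1}$ to both. If either application yields a link, compose. Otherwise, the two rooted models and $R_0,R_1,R_2$ form a rooted model of $\TC_h^-$.

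\medskip
\textbf{Case 2.} $T=\TC_h$.

Apply Lemma~\ref{lem:loop} to members at level $\lambda$. We get a link $(P,Q)$ to some $(H,u',v')$, and we may assume that it is not pinched. Apply Case~1 to $(H,u',v')$. If this yields a link, compose. Otherwise we have a rooted model of $\TC_h^-$. Then $u'\ne v'$, so $P$ and $Q$ are disjoint. Extend the model by $P$ and $Q$, and represent the missing edge by a $(Q,P)$-path in $F-V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that $G$ contains none of $\Lad_k$, $\CC_k$, $\TC_k$. By Lemma~\ref{lem:garland}, it has no garland of length $m=4k^2+2k+1$. Here $\lambda\le 2\log k+4$, so
\[\Delta:=2k+1+k(\lambda+1)\le k(2\log k+8).\]
Apply Lemma~\ref{lem:descent} with $h=k$ and $r=2k+1$, and then Lemma~\ref{lem:links}(2). This shows that the root of a nest of depth $\Delta$, with any choice of $u$ and $v$, has a pinched link to a member of the nest. A nest of depth $k\Delta$ would therefore give $k$ consecutive pinched links, contrary to Lemma~\ref{lem:links}(1). By Lemma~\ref{lem:nest}, $\crank(G)<(\dtw(G)+1)k\Delta$.
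\end{proof}

\section{Garlands from strips}\label{sec:strips}

In Sections~\ref{sec:strips}--\ref{sec:main} we fix an integer $m\ge2$ and a digraph $G$. All implied constants are absolute.

A \emph{strip} of width $W$ and length $L$ consists of disjoint subdigraphs $S_1,\dots,S_L$ of $G$, called \emph{clusters}, and sets $A_t,B_t\subseteq V(S_t)$ of size $W$, such that
\begin{itemize}
\item for all $A\subseteq A_t$ and $B\subseteq B_t$ with $|A|=|B|$, the cluster $S_t$ has a linkage of order $|A|$ from $A$ to $B$, and
\item for $t<L$ there are $W$ disjoint edges from $B_t$ to $A_{t+1}$, which we regard as part of the strip.
\end{itemize}
This is a path of well-linked sets in the sense of~\cite{HKMM}. Concatenating linkages in the clusters links any subset of $A_1$ to any subset of $B_L$ of the same size. We call the paths of such a linkage \emph{rails}.

We first treat a strip with a return linkage that avoids it.

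\begin{lemma}\label{lem:close}
There are $w=\OO(m^4)$ and $L_0=\OO(m^{18})$ with the following property. Suppose that $G$ has a strip of length $L_0$, and a linkage of order $w$ from $B_{L_0}$ to $A_1$ with no inner vertex in a cluster. Then $G$ has a garland of length $m$.
\end{lemma}
\begin{proof}
Put
\[n=m+1,\qquad u=4n^2,\qquad K=2u+2n+1,\qquad \ell=2n(K+1),\qquad w=8n^2K.\]
The value of $L_0$ is fixed at the end. Call the given paths \emph{return paths}. Choose $w$ rails from their ends to their starts, and identify the set of rails with $[w]$. A \emph{jump} is a path in a cluster from one rail to another with no inner vertex on a rail. Let $D_t$ be the digraph on $[w]$ that has an edge $(i,j)$ whenever $S_t$ has a jump from $i$ to $j$. Every vertex of $A_t$ reaches every vertex of $B_t$ in $S_t$, so $D_t$ is strong.

We send \emph{tokens} through the strip, on distinct rails. In each cluster we do one of three things.
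\begin{itemize}
\item \emph{Wait}: all tokens follow their rails.
\item \emph{Move}: one token jumps to an unoccupied rail, and the others follow their rails.
\item \emph{Reset}: a linkage in the cluster takes the tokens to any prescribed set of rails of the right size. We have no control over which token goes where.
\end{itemize}
The tokens trace disjoint paths, which we call \emph{tracks}. A \emph{contact} is a path from one track to another with no inner vertex on a track. We shall close the tracks into disjoint cycles $C_1,\dots,C_n$, with contacts in both directions between $C_a$ and $C_{a+1}$. All contacts will have disjoint interiors. The unions of $C_a$, $C_{a+1}$ and their two contacts then form a garland of length $m$.

\medskip
\textbf{Case 1.} Some path on $K$ vertices lies in $D_t$ for $\ell$ values $t\ge2$.

Number the rails so that this path is $1,2,\dots,K$. Let $t_1<\dots<t_\ell$ be the indices of these clusters. Call the rails $1,\dots,u$ \emph{low} and the rails $K-u+1,\dots,K$ \emph{high}. Follow the high rails from the end of $S_{t_\ell}$, take the return paths, reset to the low rails in $S_1$, and follow these up to $S_{t_1}$. This gives $u$ disjoint paths from the high rails to the low rails. By the Erd\H{o}s--Szekeres theorem, $2n$ of them form a monotone bijection. Keep these paths, and put tokens $1,\dots,2n$ on their low rails in increasing order.

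We now use the clusters $S_{t_1},\dots,S_{t_\ell}$ one at a time, and wait in all other clusters between them. In each phase below, higher tokens move first.
\begin{enumerate}[(i)]
\item Move token $a$ up to rail $u+a$, for all $a$.
\item For each $a<2n$, wait for one cluster and take its jump from rail $u+a$ to rail $u+a+1$. This is a contact from track $a$ to track $a+1$.
\item Move every token up by one rail. Token $a+1$ leaves rail $u+a+1$ before token $a$ enters it. The part of this rail in between is a contact from track $a+1$ to track $a$.
\item Move the tokens up to the $2n$ chosen high rails, preserving their order.
\end{enumerate}
This needs at most $2nK+2n=\ell$ clusters. If the bijection is increasing, each track closes to a cycle. If it is decreasing, tracks $a$ and $2n+1-a$ close to one cycle. In both cases let $C_a$ be the cycle through track $a$, for $a\in[n]$.

\medskip
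\textbf{Case 2.} There is no such path.

A \emph{window} is a set $I$ of $2\ell$ consecutive indices $t\ge2$. Let $D_I=\bigcup_{t\in I}D_t$.

\begin{claim}\label{cl:gadget}
For every window $I$ and every $y\in[w]$ there is a set $N_I(y)$ of at most $2K+2$ rails, containing $y$, with the following properties. In $D_I[N_I(y)]$, every vertex is reachable from $y$, and some vertex has three distinct neighbours, at least one of which is an out-neighbour.
\end{claim}
\begin{clproof}
Start from $\{y\}$ and add out-neighbours until the set $N$ has $2K+1$ elements. If some vertex has three neighbours in $D_I[N]$, add one of its out-neighbours. Otherwise, the underlying graph of $D_I[N]$ has maximum degree at most $2$, and so it has a spanning path. If an inner vertex of this path has an out-neighbour outside $N$, add it.

In the remaining case, consider $t\in I$. Since $D_t$ is strong, it has a path from the middle vertex of the spanning path to one of its ends. This must be one of the two halves. So the same half lies in $D_t$ for $\ell$ values of $t$, contrary to the assumption of Case~2.
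\end{clproof}

A \emph{run} consists of $2n^2w^2$ consecutive disjoint windows.

\begin{claim}\label{cl:exchange}
For every run there are a set $M$ of $n$ rails and a connected graph $\Gamma$ on $M$ with the following property. For each edge $xy$ of $\Gamma$, tokens starting on $M$ can be sent through the run in two ways, whose outcomes differ exactly by exchanging the tokens that start on $x$ and $y$.
\end{claim}
\begin{clproof}
Call $M$ \emph{spread} for $I$ if $x\notin N_I(y)$ for all distinct $x,y\in M$. A random $n$-set fails this with probability at most $n^2(2K+1)/(w-1)\le\frac12$. So some $M$ is spread for at least $n^2w^2$ windows of the run. We name the tokens after their rails in $M$.

For distinct $x,y\in M$, consider the set of ordered pairs of positions that these two tokens can reach by a given time, while the other tokens never move. This set only grows with time, and it has at most $w^2$ elements. Hence there is a window $I$, for which $M$ is spread, during which none of these sets grows. At the start of $I$, each set is therefore closed under moving one of its two tokens along an edge of $D_I$ to an unoccupied rail. So we may make any number of such moves, in any order.

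Join $x$ and $y$ in $\Gamma$ if $D_I$ has a path from $x$ to $y$ with no inner vertex in $M$. Then $\Gamma$ is connected. Fix such $x,y$ and put $N=N_I(y)$. In $D_I-(M\setminus\{x,y\})$, the vertex $x$ reaches all of $N$. Moreover, token $y$ can move freely within $N$.

Suppose first that $N$ has distinct vertices $a,b,c,z$ with edges $(a,z)$, $(b,z)$, $(z,c)$. By symmetry, $x$ reaches $b$ avoiding $a$. Move token $y$ to $a$, and then token $x$ to $b$. Either token can now pass through $z$ to $c$, after which the other moves to $z$. These are the two required outcomes.

Otherwise, let $z$ be the vertex from Claim~\ref{cl:gadget}. It has at least two out-neighbours in $N$. Move token $y$ to $z$, and then token $x$ to an in-neighbour $p$ of $z$. The vertex $z$ has two out-neighbours $c,d\in N\setminus\{p\}$. Indeed, if not, then $p$ is one of exactly two out-neighbours, the third neighbour is an in-neighbour, and we are in the previous situation. Now token $y$ moves to either of $c,d$, and token $x$ passes through $z$ to the other.
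\end{clproof}

A \emph{block} consists of a run and one more cluster at each end. We use these two clusters for resets, so that $n$ tokens enter and leave the block on the rails $[n]$. We multiply permutations from left to right. By Claim~\ref{cl:exchange}, each block comes with a set of transpositions that form a connected graph on $[n]$. For each such $\tau$, the block can realize both $\pi$ and $\tau\pi$ for some permutation $\pi$.

Let $X$ be the set of permutations that some consecutive blocks can realize, and suppose that $|X|\le n!/2$. Averaging over all permutations gives some $g$ with $|Xg\setminus X|\ge|X|/2$. This $g$ is a product of at most $n^2$ transpositions of the next block. Since $|Xg_1g_2\setminus X|\le|Xg_1\setminus X|+|Xg_2\setminus X|$, one of these transpositions satisfies $|X\tau\setminus X|\ge|X|/(2n^2)$. With the next block we can realize all of $(X\cup X\tau)\pi$.

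Consequently, $2n^4$ blocks realize more than $n!/2$ permutations, and $4n^4$ blocks realize all of them. With one more reset at each end, we obtain a \emph{section}. A section can take $n$ tokens from any ordered tuple of distinct rails to any other.

Choose $L_0$ so that $S_2,\dots,S_{L_0}$ form $2m+1$ sections separated by single clusters. Then $L_0=\OO(m\cdot n^4\cdot n^2w^2\ell)=\OO(m^{18})$. Start $n$ tokens at the ends of $n$ return paths. Before each separating cluster, bring any two prescribed tokens to the two rails of a jump in it, and wait there. This produces all $2m$ contacts. In the last section, bring each token to the start of its own return path.
\end{proof}

Next we allow the return linkage to meet the strip arbitrarily.

\begin{lemma}\label{lem:return}
There are $W=\OO(m^5)$ and $L=\OO(m^{23})$ with the following property. Suppose that $G$ has a strip of width $W$ and length $L$, and a linkage of order at least $W/3$ from $B_L$ to $A_1$. Then $G$ has a garland of length $m$.
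\end{lemma}
\begin{proof}
Put $M=3m$, $W=9Mw$ and $L=2wM(L_0+2)$. We may assume that each vertex of $S_t$ lies on a path from $A_t$ to $B_t$ in $S_t$. Divide the strip into $2wM$ \emph{zones} of $L_0+2$ consecutive clusters. The \emph{core} of a zone consists of its middle $L_0$ clusters.

Consider the paths from the last set $B_t$ of a core to its first set $A_t$ that have no inner vertex in that core. By Lemma~\ref{lem:close} and Menger's theorem, we may assume that for each core some set of fewer than $w$ vertices meets all these paths. Each of these sets meets fewer than $w$ zones. So we can greedily choose $M$ zones, none of which meets the set of another. Call them $Y_1,\dots,Y_M$, in order, with cores $K_s$ and sets $X_s$. Let $X=\bigcup_sX_s$, so that $|X|<Mw$.

Fix $W$ rails, and let $F$ be one that avoids $X$. Among the paths of the given linkage, at most $|X|$ meet $X$, at most $|X|$ start at the end of a rail that meets $X$, and at most $|X|$ end at the start of such a rail. Since $W/3>3|X|$, there is a path $R$ from $K_M$ to $K_1$ in $G-X$.

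We give \emph{position} $s$ to all vertices that lie on a walk in $Y_s$ from the first to the last vertex of $F$ in $Y_s$. These include all vertices of $K_s$. We give position $s+\frac12$ to the vertices of $F$ between $Y_s$ and $Y_{s+1}$. Then the following holds.
\begin{itemize}
\item[$(\ast)$] Every walk in $G-X$ from a position greater than $s$ to a position less than $s$ meets $K_s$.
\end{itemize}
Indeed, using $F$ and zones other than $Y_s$, we can extend such a walk so that it starts where $F$ leaves $K_s$ and ends where $F$ enters $K_s$. The extension avoids $X_s$, and meets $K_s$ only in its two ends. So $(\ast)$ follows from the choice of $X_s$.

By $(\ast)$, for each $s\in[M-2]$ the path $R$ contains a $(K_{s+2},K_s)$-path $R_s$. Again by $(\ast)$, $R_s$ contains no vertex with a position outside $[s,s+2]$. Close $R_s$ to a strong digraph $Z_s$ by a walk that goes within $Y_s$ to the last vertex of $F$ in $Y_s$, follows $F$ to $Y_{s+2}$, and goes within $Y_{s+2}$ to the start of $R_s$. All vertices of this walk have positions in $[s,s+2]$.

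Both $Z_s$ and $Z_{s+1}$ contain the last vertex of $F$ in $Y_{s+1}$. If $s'\ge s+4$, then a common vertex of $Z_s$ and $Z_{s'}$ must lie on both $R_s$ and $R_{s'}$. It would give a walk from $K_{s'+2}$ to $K_s$ in $G-X$ that avoids $K_{s+3}$, contrary to $(\ast)$. So a shortest path from $Z_1$ to $Z_{M-2}$ in the intersection graph of the $Z_s$ has at least $m$ vertices, and it is a garland.
\end{proof}

\section{Strips from webs}\label{sec:webs}

Let $W$ and $L$ be as in Lemma~\ref{lem:return}. Define
\[\delta=\frac1{64m^4},\qquad\alpha=\frac{\delta}{32L},\qquad\beta=\frac{\alpha^2}2,\qquad r=\frac{9\delta}{\beta},\qquad g=\frac{64Lr}{\delta},\qquad n=Wg^2,\qquad N=\frac{32rWn^2}{\delta}.\]
Then $r=\OO(m^{50})$, $g=\OO(m^{77})$, $n=\OO(m^{159})$ and $N=\OO(m^{377})$, and these four numbers are integers.

A linkage is \emph{anchored} if for any $W$ of its last vertices and any $W$ of its first vertices, $G$ has a linkage of order at least $W/3$ from the former to the latter. A \emph{web} consists of anchored linkages $\PP$ and $\QQ$ of orders $p,q\ge N$, a set of \emph{marks}, and a partition of the vertices of these linkages into at most $r$ \emph{slices}, such that the following hold.
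\begin{enumerate}[(W1)]
\item A mark is a triple $(P,Q,v)$ with $P\in\PP$, $Q\in\QQ$ and $v\in V(P)\cap V(Q)$. Each pair $(P,Q)$ has at most one mark, and there are at least $\delta pq/2$ marks.
\item Each slice contains the vertices of at most $\beta pq$ marks.
\item For each of $\PP$ and $\QQ$ there is a linear order of the slices in which all its paths are non-decreasing.
\end{enumerate}
The definition is symmetric in $\PP$ and $\QQ$.

\begin{lemma}\label{lem:web}
If $G$ has a web, then it has a garland of length $m$.
\end{lemma}
\begin{proof}
Call $P\in\PP$ \emph{heavy} in a slice if it has at least $\alpha q$ marks there. Call $Q\in\QQ$ heavy in a slice if it has at least $\alpha p$ marks there. In a slice with $e$ marks, at most
\[\frac{e}{\alpha q}\cdot\frac{e}{\alpha p}\le\frac{\beta e}{\alpha^2}=\frac e2\]
marks have both paths heavy. By symmetry, we may assume that for at least $\delta pq/8$ marks, the path of $\PP$ is not heavy in the slice of the mark. Choose $n$ paths of $\PP$, called \emph{rows}, that carry at least $\delta nq/8$ such marks. Delete all other marks, and order the slices as (W3) does for $\PP$.

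A \emph{column} is a non-empty intersection of a path of $\QQ$ with a slice. By (W3) it is a path, and its marks list distinct rows in some order. A column is \emph{rare} if it lists some row $P$ before some row $P'$, while fewer than $W$ columns of the same slice do so. Each slice has at most $Wn^2$ rare columns.

\begin{claim}\label{cl:pockets}
There are slices $s_1<\dots<s_L$ and sets $X_0,\dots,X_L$ of $W$ rows each such that, for every $t\in[L]$, some column of $s_t$ that is not rare lists all of $X_{t-1}$ before all of $X_t$.
\end{claim}
\begin{clproof}
We keep the rows in \emph{pockets}, each of which has a \emph{level}. Initially all rows are in one pocket of level $0$. We process the slices in order. A row is \emph{unmoved} if it has not changed its pocket during the current slice.

Let $b=Wg$. Suppose that a column of the current slice that is not rare lists $2b$ unmoved rows of the same level $j$. Then we move the last $b$ of these rows to a new pocket of level $j+1$. We repeat this as long as possible, and then go to the next slice.

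Each row reaches each level at most once, so at most $n/b=g$ pockets of any one level are ever created. Hence, in the step above, $W$ of the first $b$ rows lie in one pocket of level $j$. If $j\ge1$, that pocket was created in an earlier slice. Tracing back from a pocket of level $L$ therefore gives the required slices and sets.

Suppose that level $L$ is never reached. We count the marks in three classes.
\begin{itemize}
\item At most $r\cdot Wn^2\cdot n$ marks lie on rare columns.
\item At most $n\cdot L\cdot\alpha q$ marks belong to a row that was moved in the slice of the mark.
\item At most $qr\cdot2bL$ marks remain. Indeed, when a slice is finished, each of its columns that is not rare lists fewer than $2b$ unmoved rows of each level.
\end{itemize}
By the choice of $N$, $\alpha$ and $g$, each of these numbers is at most $\delta nq/32$. But there are at least $\delta nq/8$ marks.
\end{clproof}

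Let $S_t$ be the subdigraph of $G$ induced by the slices from $s_t$ up to, but not including, $s_{t+1}$. Add all earlier slices to $S_1$ and all later slices to $S_L$. Let $A_t$ consist of the first vertices in $S_t$ of the rows in $X_{t-1}$. Let $B_t$ consist of the last vertices in $S_t$ of the rows in $X_t$. The rows in $X_t$ provide $W$ disjoint edges from $B_t$ to $A_{t+1}$.

Let $A\subseteq A_t$ and $B\subseteq B_t$ have equal size, and let $Z$ be a smaller vertex set. Then $Z$ misses some row $P$ through $A$ and some row $P'$ through $B$. It also misses one of the at least $W$ disjoint columns of $s_t$ that list $P$ before $P'$. So $Z$ does not separate $A$ from $B$ in $S_t$. By Menger's theorem we have a strip.

Finally, $A_1$ consists of first vertices of $\PP$ and $B_L$ of last vertices of $\PP$. As $\PP$ is anchored, Lemma~\ref{lem:return} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

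We keep the constants of Section~\ref{sec:webs} and put
\[c=8m^2,\qquad n_1=cN,\qquad n_0=10mn_1,\qquad q=2rn_0/\delta.\]
Then $\delta=c^{-2}$ and $2n_0q=\OO(m^{814})$. In the next three lemmas we assume that $G$ has no garland of length $m$, and hence no web. We also assume that some path of $G$ contains a linked set of $2n_0q$ vertices, called \emph{terminals}.

Choose $q$ disjoint subpaths of this path, called \emph{hubs}, each of which contains $2n_0$ terminals and starts and ends at terminals. The first $n_0$ terminals of a hub are its \emph{entries}, and the others are its \emph{exits}. The last entry is its \emph{centre}. Every linkage of non-trivial paths between terminals is anchored. In particular, the hubs form an anchored linkage.

\begin{lemma}\label{lem:clean}
There are distinct hubs $H_0,\dots,H_m$ such that, whenever $|i-j|=1$, some linkage of order $n_0/2$ from the exits of $H_i$ to the entries of $H_j$ avoids the other $m-1$ of these hubs.
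\end{lemma}
\begin{proof}
Give cost $0$ to the edges of the $q$ hubs and cost $1$ to all other edges. For each ordered pair of distinct hubs, choose a cheapest linkage $\PP$ of order $n_0$ from the exits of the first to the entries of the second. We claim that fewer than $\delta n_0q$ pairs, consisting of a path of $\PP$ and a hub, intersect.

Suppose not, and choose one mark for each of exactly $\delta n_0q$ such pairs. View $\PP$ as a minimum-cost flow with unit vertex capacities. The residual network has no negative cycle, so there are numbers $\pi^-(v),\pi^+(v)$ such that
\begin{itemize}
\item $\pi^-(v)\le\pi^+(u)+\mathrm{cost}(u,v)$ for every edge $(u,v)$, with equality on the edges of $\PP$, and
\item $\pi^-(v)\le\pi^+(v)$ if $v$ lies on $\PP$, and $\pi^+(v)\le\pi^-(v)$ otherwise.
\end{itemize}
Thus $\pi^-$ is non-decreasing along each path of $\PP$. It can be constant on a subpath only if that subpath lies in one hub. So each value of $\pi^-$ carries at most $n_0\le\beta n_0q/4$ marks. We can therefore greedily cut the values into at most $4\delta/\beta+1\le r$ intervals, each carrying at most $\beta n_0q/2$ marks. Their preimages are our slices.

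Let $\theta$ be a threshold between two intervals. Suppose that an edge $(u,v)$ of a hub has $\pi^-(u)<\theta\le\pi^-(v)$. Then $\pi^-(u)<\theta\le\pi^+(u)$, so $u$ lies on $\PP$. Each path of $\PP$ has at most one such vertex $u$. Hence at most $rn_0=\delta q/2$ hubs cross a threshold upwards. Discard these hubs, and with them at most half of the marks. At least $q/2$ hubs remain, and they visit the slices in non-increasing order. Together with $\PP$ they form a web. This contradiction proves the claim.

Now choose distinct hubs $H_0,\dots,H_m$ uniformly at random. In each of the $2m$ relevant linkages, the expected number of paths that meet one of the other chosen hubs is at most $(m-1)\delta n_0q/(q-2)\le2m\delta n_0$. So for some choice there are at most $4m^2\delta n_0\le n_0/2$ such paths in total. Delete them.
\end{proof}

Let $G'=G-\bigcup_{i=0}^mV(H_i)$. A \emph{demand} is a pair $(A,B)$ of vertex sets of $G'$ such that $G'$ has a linkage of order $n_1$ from $A$ to $B$, and every linkage from $A$ to $B$ is anchored in $G$. A path from $A$ to $B$ in $G'$ \emph{serves} the demand.

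The linkages of Lemma~\ref{lem:clean} may visit their own two hubs many times. The next lemma replaces each of them by a few demands.

\begin{lemma}\label{lem:demands}
Let $|i-j|=1$. There are at most $4m$ demands with the following property. However we choose a path serving each of them, $G$ has a walk from the centre of $H_i$ to the centre of $H_j$ whose vertices lie on $H_i$, $H_j$, and the chosen paths.
\end{lemma}
\begin{proof}
Let $\PP$ be the linkage from Lemma~\ref{lem:clean}. An \emph{ear} is a non-trivial subpath of a path of $\PP$ that has both ends, but no inner vertex, in $H_i\cup H_j$. We define sets $U_0\subseteq\dots\subseteq U_{2m}$, each a union of final segments of $H_i$ and $H_j$. Let $U_0$ be the part of $H_i$ from its centre onwards.

In round $s\in[2m]$, start with $U_s=U_{s-1}$ and do the following for each $H\in\{H_i,H_j\}$. From every path of $\PP$ that has an ear from $U_{s-1}$ to $V(H)\setminus U_{s-1}$, pick such an ear ending as early on $H$ as possible.
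\begin{itemize}
\item If fewer than $n_1$ ears are picked, declare their paths \emph{spoilt}.
\item Otherwise, the $n_1$ picked ears that end earliest form a \emph{bundle}. Declare their paths spoilt, and add to $U_s$ the part of $H$ from the latest of their ends onwards.
\end{itemize}
At most $4mn_1<|\PP|$ paths become spoilt. Let $P\in\PP$ be a path that does not. For every $s$, each ear of $P$ that starts in $U_{s-1}$ ends in $U_s$.

Suppose that the centre of $H_j$ is not in $U_{2m}$. Then $P$ starts in $U_0$ and ends outside $U_{2m}$. Let $R$ be a path in $P\cup H_i\cup H_j$ with the same ends as $P$ and with the fewest edges outside $H_i\cup H_j$. No edge of these two hubs leaves any $U_s$, so $R$ uses at least $2m+1$ ears that are not such edges. Hence the intersection of $R$ with one of the two hubs has at least $m+1$ components. By Lemma~\ref{lem:lace}, $G$ contains $\CC_{m+1}$, and so it has a garland of length $m$. This contradiction shows that $U_{2m}$ contains the centre of $H_j$.

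Suppose that for each bundle we are given a path from the start of one of its ears to the end of one of its ears. By induction on $s$, all of $U_s$ is reachable from the centre of $H_i$ along these paths and the two hubs. If a bundle has an ear consisting of one edge, we use that edge. For each other bundle, let $A$ and $B$ be the sets of second and of penultimate vertices of its ears. The interiors of the ears link $A$ to $B$ in $G'$, and every path from $A$ to $B$ in $G'$ extends to a path as above.

It remains to check that linkages from $A$ to $B$ are anchored. Take $W$ vertices of $B$ and $W$ vertices of $A$. The vertices of each set lie on distinct paths of $\PP$. Follow $\PP$ from the former to $W$ entries of $H_j$. Link these entries to the $W$ exits of $H_i$ where the paths through the latter begin, and follow $\PP$ again. We obtain $W$ walks, and each vertex lies on at most three of them. Menger's theorem now gives a linkage of order at least $W/3$.
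\end{proof}

\begin{lemma}\label{lem:serve}
Any family of at most $c$ demands can be served by pairwise disjoint paths.
\end{lemma}
\begin{proof}
Consider fractional packings of paths in $G'$ that serve each demand with total weight $N$ and put weight at most $1$ on each vertex. One is obtained by scaling the given linkages by $1/c$. Choose such a packing that minimizes the total weight on the vertices. By linear programming duality, there are vertex lengths $\ell(v)\ge1$ such that every path of positive weight is $\ell$-shortest among the paths serving its demand.

For a demand $\kappa=(A,B)$, let $d_\kappa(v)$ be the least length of a path from $A$ to $v$ in $G'$. If there is no such path, let $d_\kappa(v)$ be a constant larger than all these distances. Every edge $(u,v)$ of $G'$ satisfies
\[d_\kappa(v)-d_\kappa(u)\le\ell(v),\]
with equality on the paths of positive weight for $\kappa$. At least $N$ vertices are needed to meet all those paths. By Menger's theorem, their union contains a linkage $\PP_\kappa$ of order $N$ from $A$ to $B$.

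We claim that for distinct demands $\kappa,\kappa'$, fewer than $\delta N^2$ pairs in $\PP_\kappa\times\PP_{\kappa'}$ intersect. Suppose not, and choose one mark for each of exactly $\delta N^2$ such pairs. Put $t=d_\kappa-d_{\kappa'}$. Then $t$ is non-decreasing along $\PP_\kappa$ and non-increasing along $\PP_{\kappa'}$. On every edge of either linkage on which $t$ is constant, $d_\kappa$ increases strictly. So, in lexicographic order, $(t,d_\kappa)$ increases strictly along $\PP_\kappa$, and $(-t,d_\kappa)$ increases strictly along $\PP_{\kappa'}$.

Each value of $(t,d_\kappa)$ carries at most $N\le\beta N^2/2$ marks. Cut these values, in lexicographic order, into at most $2\delta/\beta+1$ intervals, each carrying at most $\beta N^2$ marks. Whenever a cut falls inside a level set of $t$, also cut at both ends of that level set. This gives at most $r$ slices. Each is a union of consecutive level sets of $t$, or an interval of one level set. So both lexicographic orders induce linear orders of the slices, and (W3) holds. We have found a web, and this contradiction proves the claim.

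Now choose one path from each $\PP_\kappa$ uniformly and independently. The expected number of intersecting pairs is at most $\binom c2\delta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:garland}]
Suppose that $G$ has no garland of length $m$ and that $\dtw(G)\ge c_0(2n_0q)^2$. This threshold is $\OO(m^{1628})$. By Lemma~\ref{lem:linked}, the assumptions of this section hold.

Apply Lemma~\ref{lem:demands} to the $2m$ ordered pairs of consecutive hubs from Lemma~\ref{lem:clean}. This gives at most $8m^2=c$ demands, and Lemma~\ref{lem:serve} serves them by disjoint paths in $G'$. For $i\in[m]$, let $Z_i$ be the union of the resulting walks between the centres of $H_{i-1}$ and $H_i$, in both directions. Each $Z_i$ is strong. Consecutive ones share a centre, and non-consecutive ones are disjoint. So they form a garland of length $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
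Suppose that $G$ contains none of $\Lad_k$, $\CC_k$, $\TC_k$. By Lemma~\ref{lem:garland} and Theorem~\ref{thm:garland}, we have $\dtw(G)=\OO(k^{3256})$. Theorem~\ref{thm:bounded} now gives $\crank(G)=\OO(k^{3258}\log k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:younger}]
In a garland of length $2k+1$, the members $Z_2,Z_4,\dots,Z_{2k}$ are disjoint. Each has at least two vertices, and so each has a cycle. Hence a digraph $G$ without $k$ disjoint cycles has $\dtw(G)=\OO(k^{1628})$. Such a digraph has a feedback vertex set of size at most $(k-1)(\dtw(G)+1)$; see~\cite{AKKW} or~\cite[Lemma 7.1]{HKLW}.
\end{proof}

\section{A lower bound}\label{sec:lower}

Each of $\Lad_k$ and $\TC_k$ has a vertex that lies on $k$ distinct cycles, namely $p_1$ and the source. By lifting cycles, it suffices to construct a digraph of large cycle rank in which every vertex lies on fewer than $k$ cycles and no $k-1$ cycles form a garland.

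\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\ge16$. Put $h=k-3$ and $d=\lfloor k/8\rfloor$, and let $p=4^j$ be the largest power of $4$ that is at most $k/4$.

Given a strong digraph $\Gamma$ with a root, we define digraphs $B_0,\dots,B_h$, each with a \emph{first} and a \emph{last} vertex. Let $B_0=\Gamma$, with the root as both. To obtain $B_i$, take new vertices $v_0,\dots,v_p$ and $p$ copies of $B_{i-1}$. For each $a\in[p]$, add three edges: from $v_{a-1}$ to the first vertex of copy $a$, from its last vertex to $v_a$, and from $v_a$ to $v_{a-1}$. We call $(v_a,v_{a-1})$ a \emph{back edge of level $i$}. The first vertex of $B_i$ is $v_0$, and the last is $v_p$.

Let $\Gamma^+$ be $B_h$ together with a new root, an edge from the root to the first vertex, and an edge from the last vertex to the root. Let $\Gamma_0$ be a single vertex, and let $\Gamma_{s+1}=\Gamma_s^+$. We show that $\Gamma_d$ is as required.

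\medskip
\textbf{Cycle rank.}
Any number of consecutive copies of $B_{i-1}$ in $B_i$, together with the adjacent vertices $v_a$, induce a strong digraph. Deleting one vertex from $4x$ consecutive copies leaves $x$ consecutive copies and their adjacent vertices intact. Hence $\crank(B_i)\ge j+\crank(B_{i-1})$, and
\[\crank(\Gamma_d)\ge dhj=\Bigl(\frac1{16}-o(1)\Bigr)k^2\log k.\]

\textbf{Cycles.}
The blocks of the underlying graph of $\Gamma_d$ form a rooted tree with $d$ levels. Each block is a Hamiltonian path starting at its root, with non-crossing edges directed backwards. So $\Gamma_d$ is outerplanar. Every cycle consists of one backward edge and the subpath that it spans. The only cycle of a block through its root is its \emph{outer cycle}, which contains all vertices of the block. It follows that every vertex lies on at most $h+2<k$ cycles.

\medskip
\textbf{Garlands.}
Consider first a garland of cycles in one block. If it includes the outer cycle, it has at most three members. Otherwise, let $i$ be the highest level of a back edge that it uses. Then it lies in one copy of $B_i$. A member of lower level lies in a copy of $B_{i-1}$. The garland must include the cycle of level $i$ through that copy, and this cycle meets every cycle of the block inside the copy. So a member of lower level is an end of the garland. Thus there are at most $p+2$ members.

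Now consider any garland of cycles, and the highest block that it uses. The garland can pass into a child block only through the outer cycle of that block, and it cannot return. It uses at most one further cycle of the child block, because all of them meet the outer cycle. So it consists of a garland in the highest block and two end segments with at most $2d$ cycles each. Its length is at most $p+2+4d<k-1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $f(k)$ lies between $\Omega(k^2\log k)$ and $\OO(k^{3258}\log k)$, and that the lower bound is the truth for bounded directed treewidth. We expect it to be the truth in general, but we could not prove this.

\begin{question}
Is $f(k)=\OO(k^2\log k)$?
\end{question}

Any upper bound on $f$ is also a bound in Younger's conjecture. A digraph without $k$ disjoint cycles contains none of $\Lad_{2k}$, $\CC_{2k}$, $\TC_{2k}$, and its directed treewidth is at most its cycle rank~\cite{Gruber}. So it has a feedback vertex set of size at most $(k-1)f(2k)$. A positive answer would therefore give $\OO(k^3\log k)$ in Corollary~\ref{cor:younger}, which is far beyond what is known.

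Almost all of our exponent comes from Theorem~\ref{thm:garland}, which suggests the following problem.

\begin{question}
What is the largest directed treewidth of a digraph with no garland of length $m$?
\end{question}

Finally, the digraphs of Section~\ref{sec:lower} have bounded directed treewidth, so they say nothing about the factor $\dtw(G)+1$ in Theorem~\ref{thm:bounded}.

\begin{question}
Does every digraph $G$ that contains none of $\Lad_k$, $\CC_k$, $\TC_k$ have cycle rank $\OO\bigl((k+\dtw(G))\,k\log k\bigr)$?
\end{question}

\end{document}
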